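\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\E}{E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Jt}{\widetilde{J}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}

\title{The Exact Range of Additivity of R\'enyi Measures of Dependence\\ for Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dependence measures $J_\alpha$ and $K_\alpha$ of Lapidoth and Pfister are additive at every order $\alpha$. We determine exactly when this remains true for quantum states. The Petz version of $J_\alpha$ is additive if and only if $\alpha\ge\frac12$, the sandwiched version if and only if $\alpha\ge\frac23$, and $K_\alpha$ if and only if $\alpha\le2$. In particular, the conjecture of Li and Yao that the sandwiched version is additive for $\alpha\ge\frac12$ fails at every order at which it was open, and the regularization in their strong-converse exponent for decoupling cannot be dropped. If one of the four systems involved is classical, then additivity holds at every order for the Petz version and for $K_\alpha$, and at every order $\alpha\ge\frac12$ for the sandwiched version.
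\end{abstract}

\section{Introduction}

Lapidoth and Pfister \cite{LP} studied two R\'enyi counterparts of the mutual information, $J_\alpha(X;Y)$ and $K_\alpha(X;Y)$. Each is the distance from a joint probability mass function (PMF) to the set of product PMFs. The first uses the R\'enyi divergence, and the second the relative $\alpha$-entropy. By the main theorems of \cite{LP}, both measures are additive over independent pairs at every order. Additivity is what reduces multi-letter expressions to single-letter ones, and for quantum states it has been established only on part of the range of orders. Here we settle the rest.

For a state $\rho$ of a finite-dimensional bipartite system $AB$, define
\begin{align}
J_\alpha(\rho)&\triangleq\inf_{\sigma,\tau}D_\alpha(\rho\|\sigma\ot\tau),&&\alpha\in[0,\infty),\\
\Jt_\alpha(\rho)&\triangleq\inf_{\sigma,\tau}\Dt_\alpha(\rho\|\sigma\ot\tau),&&\alpha\in(0,\infty],\\
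K_\alpha(\rho)&\triangleq\inf_{\sigma,\tau}\Delta_\alpha(\rho\|\sigma\ot\tau),&&\alpha\in(0,\infty),
\end{align}
where $\sigma$ and $\tau$ range over the states of $A$ and $B$; $D_\alpha$ is the Petz divergence; $\Dt_\alpha$ is the sandwiched divergence; and $\Delta_\alpha$ is the relative $\alpha$-entropy (see Section~\ref{sec:prelim}). We call $J_\alpha$ \emph{additive} if
\begin{align}
J_\alpha(\rho\ot\rho')=J_\alpha(\rho)+J_\alpha(\rho')\label{eq:add}
\end{align}
for all states $\rho$ of $AB$ and $\rho'$ of $A'B'$, in all dimensions, where the left-hand side refers to the partition into $AA'$ and $BB'$. The same term is used for $\Jt_\alpha$ and $K_\alpha$. Product choices of $\sigma$ and $\tau$ show that ``$\le$'' always holds in \eqref{eq:add}.

The following table compares our results with what was known.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
Measure & Known to be additive for & Additive if and only if\\\hline
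$J_\alpha$ & $\alpha\in[\frac12,2]$ & $\alpha\ge\frac12$\\
$\Jt_\alpha$ & $\alpha\in[\frac23,\infty]$ (conjectured for $[\frac12,\infty]$) & $\alpha\ge\frac23$\\
$K_\alpha$ & $\alpha\in[\frac12,2]$ (through $J_{1/\alpha}$) & $\alpha\le2$
\end{tabular}
\end{center}
We also show that the additivity statements of \cite{LP} need only one of the four systems to be classical.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:oper} draws two consequences of our results. Section~\ref{sec:prelim} collects definitions and auxiliary facts. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Related Work}\label{sec:related}

The classical measure $J_\alpha(X;Y)$ was introduced in \cite{LP} and, independently, by Tomamichel and Hayashi \cite{TH}. Its additivity and that of $K_\alpha(X;Y)$ are Lemmas~12 and~34 of \cite{LP}.

For quantum states, Hayashi and Tomamichel \cite{HT} treated the variants in which only $\tau$ is optimized. Cheng and Gao \cite{CG} proved that $\Jt_\alpha$ is additive for $\alpha>1$. The widest ranges so far are due to Burri (see also the recent survey \cite{Survey}):

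\begin{Proposition}[\cite{Burri}]\label{prop:burri}
The measure $J_\alpha$ is additive for $\alpha\in[\frac12,2]$, and the measure $\Jt_\alpha$ is additive for $\alpha\in[\frac23,\infty]$.
\end{Proposition}

Li and Yao \cite{LY} conjectured that $\Jt_\alpha$ is additive for all $\alpha\ge\frac12$; see the discussion in \cite{Burri}. We use Proposition~\ref{prop:burri} as stated and decide all the orders that it leaves open.

Several of our arguments build on earlier ideas. Deducing additivity from a fixed-point description of the minimizers follows \cite{HT,Burri}. To make this work for $\alpha>2$, we replace convexity by a trace inequality of Hiai and Petz \cite{HP}. The case of one classical system rests on an inequality of King \cite{King}. Our counterexample for $J_0$ is the antisymmetric one of Werner and Holevo \cite{WH}. For $J_\alpha$ with $\alpha\in(0,\frac12)$, we adapt the method of Hayden and Winter \cite{HW}, in which two copies of a random object are tested with maximally entangled states. The counterexamples for $\Jt_\alpha$ with $\alpha\in[\frac12,\frac23)$ work differently: the gain comes from classical correlations between the copies. The one for $\alpha=\frac12$ uses flagged blocks to impose a constraint, in the spirit of Shor's channel extension \cite{Shor}.

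\section{Operational Meanings}\label{sec:oper}

Let $\Jt^{\mathrm{reg}}_\alpha(\rho)\triangleq\lim_n\frac1n\Jt_\alpha(\rho^{\ot n})$. By subadditivity, this limit is also the infimum over $n$. Lemma~\ref{lma:half} ahead therefore provides a state with
\begin{align}
\Jt^{\mathrm{reg}}_{1/2}(\rho)<\Jt_{1/2}(\rho).\label{eq:gap}
\end{align}

\subsection{Decoupling and $\Jt_\alpha$}

Li and Yao \cite{LY} showed that the strong-converse exponent of quantum information decoupling, when qubits are discarded at rate $r$, is
\begin{align}
\sup_{\frac12<\alpha<1}\frac{1-\alpha}{\alpha}\bigl(\Jt^{\mathrm{reg}}_\alpha(\rho)-2r\bigr).\label{eq:sc}
\end{align}
Their conjecture would have allowed $\Jt_\alpha$ to replace $\Jt_\alpha^{\mathrm{reg}}$ here. This replacement is not valid. Indeed, with $s=\frac{1-\alpha}\alpha$, H\"older's inequality gives $\norm{\rho^{1/2}\pi^{1/2}}_1\le\norm{\rho^{1/2}\pi^{s/2}}_{2\alpha}$ for every state $\pi$, i.e., $s\Dt_\alpha\le\Dt_{1/2}$. Hence \eqref{eq:sc} is at most $\Jt_{1/2}^{\mathrm{reg}}(\rho)$. Without the regularization, it would be at least $\Jt_{1/2}(\rho)-2r$, because $\Dt_\alpha$ is nondecreasing in $\alpha$. For a state satisfying \eqref{eq:gap}, the two expressions thus differ at all sufficiently small rates.

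\subsection{Entanglement of Purification and $\Jt_{1/2}$}

The R\'enyi entanglement of purification of order $\infty$ is the least value of $-\log\norm{\psi_{AE}}_\infty$ over all purifications $\psi_{AEBE'}$ of $\rho$. Since $\norm{\psi_{AE}}_\infty$ is the largest squared overlap of $\psi$ with a product unit vector, Uhlmann's theorem shows that this quantity equals $\Jt_{1/2}(\rho)$. By \eqref{eq:gap}, it is not additive. Nonadditivity was recently shown at orders below one \cite{NB} and at order one \cite{KG,BN}. At order $\infty$, additivity was shown in \cite{NB} for classical states of two qubits. Lemma~\ref{lma:cq} extends this to any pair of states of which one is classical on one side.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two. We write $\norm{M}_q=(\tr|M|^q)^{1/q}$ for $q>0$ and $\norm{M}_\infty$ for the operator norm. Powers of a positive semidefinite operator are taken on its support. A state is \emph{classical on $A$} if it has the form $\sum_x\proj x\ot\rho_x$ for an orthonormal basis $\{\ket x\}$ of $A$.

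To treat the two divergences together, we use the notation of \cite{AD}. For $\alpha\ne1$ and $z>0$, let
\begin{align}
s\triangleq\frac{1-\alpha}z,\qquad W\triangleq\rho^{\alpha/z},\label{eq:sW}
\end{align}
and define
\begin{align}
Q_{\alpha,z}(\rho\|\pi)&\triangleq\tr\bigl(W^{1/2}\pi^sW^{1/2}\bigr)^z=\tr\bigl(\pi^{s/2}W\pi^{s/2}\bigr)^z,\\
D_{\alpha,z}(\rho\|\pi)&\triangleq\frac1{\alpha-1}\log Q_{\alpha,z}(\rho\|\pi).
\end{align}
For $\alpha>1$, both are $+\infty$ unless $\supp\rho\subseteq\supp\pi$. The Petz divergence \cite{Petz} is $D_\alpha\triangleq D_{\alpha,1}$, and the sandwiched divergence \cite{MDSFT,WWY} is $\Dt_\alpha\triangleq D_{\alpha,\alpha}$. We abbreviate $\Qt_\alpha\triangleq Q_{\alpha,\alpha}$. At order one, both divergences are the relative entropy $D(\rho\|\pi)=\tr\rho(\log\rho-\log\pi)$, and $\Dt_\infty$ is defined as a limit. For $\alpha<1$, minimizing the divergence means maximizing the continuous function $Q_{\alpha,z}$, so an optimal pair $(\sigma,\tau)$ exists.

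Besides textbook matrix inequalities, we need the following two facts.

\begin{Proposition}\label{prop:facts}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textup{\cite{Petz,FL}} Applying the same channel to both arguments does not increase $D_\alpha$ for $\alpha\in[0,2]$, nor $\Dt_\alpha$ for $\alpha\in[\frac12,\infty]$.
\item \textup{\cite{HP}} For all positive definite matrices $X,Y$ and all $p>0$,
\begin{align}
\tr X\log\bigl(X^{p/2}Y^pX^{p/2}\bigr)\ge p\tr X(\log X+\log Y).\label{eq:HP}
\end{align}
\end{enumerate}
\end{Proposition}

For $\alpha\in(0,\infty)$, let $\rho^{(\alpha)}\triangleq\rho^\alpha/\tr\rho^\alpha$ and $\Delta_\alpha(\rho\|\pi)\triangleq D_{1/\alpha}(\rho^{(\alpha)}\|\pi^{(\alpha)})$. When $\alpha\ne1$ and this is finite, it equals
\begin{align}
\frac\alpha{1-\alpha}\log\tr\rho\,\pi^{\alpha-1}+\log\tr\pi^\alpha-\frac1{1-\alpha}\log\tr\rho^\alpha,
\end{align}
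which is the classical relative $\alpha$-entropy with sums replaced by traces. Part~(i) of the next proposition is the matrix form of \cite[Proposition~7]{LP}.

\begin{Proposition}\label{prop:JK}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For all $\alpha\in(0,\infty)$, $K_\alpha(\rho)=J_{1/\alpha}(\rho^{(\alpha)})$.
\item Let $\rho=\sum_{x,y}P_{XY}(x,y)\proj{x,y}$. Then $J_\alpha(\rho)=J_\alpha(X;Y)$ for $\alpha\in[0,\infty)$; $\Jt_\alpha(\rho)=J_\alpha(X;Y)$ for $\alpha\in[\frac12,\infty]$; and $K_\alpha(\rho)=K_\alpha(X;Y)$ for $\alpha\in(0,\infty)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part~(i) holds because $\pi\mapsto\pi^{(\alpha)}$ permutes the product states. For Part~(ii), note that replacing $\sigma$ and $\tau$ by their diagonals does not increase the divergence. This follows from Proposition~\ref{prop:facts}(i) or, for $D_\alpha$ with $\alpha>2$, from Jensen's inequality $\bra x\sigma^{1-\alpha}\ket x\ge\bra x\sigma\ket x^{1-\alpha}$ for $\ket x\in\supp\sigma$. The claim about $K_\alpha$ then follows from Part~(i).
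\end{proof}

\begin{Proposition}[King \cite{King}]\label{prop:king}
For positive semidefinite matrices $R_1,\dots,R_m$ and $R_1',\dots,R_m'$ and for $q\in[1,\infty]$,
\begin{align}
\Bigl\lVert\sum_xR_x\ot R'_x\Bigr\rVert_q\le\Bigl\lVert\sum_xR_x\Bigr\rVert_q\,\max_x\norm{R_x'}_q.
\end{align}
\end{Proposition}

\begin{proof}
We recall King's argument. Let $q<\infty$, let $V$ be the block row $(R_1^{1/2},\dots,R_m^{1/2})$, and let $T=\bigoplus_xI\ot R_x'$. Then $\sum_xR_x\ot R_x'=(V\ot I)T(V\ot I)^*$. By the Lieb--Thirring inequality, the trace of its $q$-th power is at most
\begin{align}
\tr\bigl[((V^*V)^q\ot I)\,T^q\bigr]=\sum_x\tr\bigl[(V^*V)^q\bigr]_{xx}\,\tr (R_x')^q\le\tr(VV^*)^q\,\max_x\tr(R_x')^q.
\end{align}
This is the claim because $VV^*=\sum_xR_x$. The case $q=\infty$ follows by taking limits.
\end{proof}

The last auxiliary result supplies the matrices for our counterexample for $J_\alpha$.

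\begin{Proposition}\label{prop:signs}
Let $C\triangleq96$. For all positive integers $\ell$ and $d$, there exist $d\times d$ matrices $G_1,\dots,G_\ell$ with entries $\pm d^{-1/2}$ such that, for all orthogonal projections $\Pi$ and $\Pi'$ on $\C^d$ of ranks $j,k\ge1$,
\begin{align}
\sum_{i=1}^\ell\norm{\Pi G_i\Pi'}_2^2\le C\Bigl(\frac{\ell jk}d+j+k\Bigr).\label{eq:signs}
\end{align}
\end{Proposition}

\begin{proof}
Draw the vector $\epsilon$ of all $\ell d^2$ signs uniformly at random. For contractions $U\in\C^{j\times d}$ and $V\in\C^{d\times k}$, let $S(U,V)\triangleq\sum_i\norm{UG_iV}_2^2$. Then $d\,S(U,V)=\norm{L\epsilon}_2^2$ for a real-linear contraction $L$ with values in $\mathbb R^{2\ell jk}$. If $g$ is an independent standard Gaussian vector in that space, then
\begin{align}
\E e^{dS(U,V)/4}=\E e^{\langle g,L\epsilon\rangle/\sqrt2}\le\E e^{\norm{L^{\mathsf T}g}_2^2/4}\le\E e^{\norm g_2^2/4}=2^{\ell jk},
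\end{align}
where the first inequality holds because $\cosh u\le e^{u^2/2}$. By Markov's inequality, the bound
\begin{align}
S(U,V)\le\frac{4\ell jk}d+24(j+k)\label{eq:net}
\end{align}
fails with probability at most $e^{-6d(j+k)}$.

By the usual volume argument, the two sets of contractions contain $\frac14$-nets in operator norm of sizes at most $9^{2dj}$ and $9^{2dk}$. Because $\sum_{j,k\ge1}(81e^{-6})^{d(j+k)}<1$, some choice of signs satisfies \eqref{eq:net} on these nets for all $j,k\le d$. Since $\sqrt S$ is a seminorm in each argument, its maximum $m$ over all contractions exceeds its maximum over the nets by at most $m/4+m/4$. Thus $m^2$ is at most four times the right-hand side of \eqref{eq:net}. Writing $\Pi=U^*U$ and $\Pi'=VV^*$ yields \eqref{eq:signs}.
\end{proof}

\section{The Range of Additivity}\label{sec:main}

Theorem~\ref{thm:J} concerns $J_\alpha$ and $\Jt_\alpha$, and Theorem~\ref{thm:K} concerns $K_\alpha$. Each item is labeled with the lemma of Section~\ref{sec:proofs} that proves it. The first sentence of Theorem~\ref{thm:J} follows from the items together with Proposition~\ref{prop:burri}.

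\begin{Theorem}\label{thm:J}
The measure $J_\alpha$ is additive if and only if $\alpha\ge\frac12$, and the measure $\Jt_\alpha$ is additive if and only if $\alpha\ge\frac23$. On the positive side:
\begin{enumerate}[leftmargin=24mm,labelsep=2mm]
\item[(Lemma~\ref{lma:big})] For every $\alpha\in(1,\infty)$, $J_\alpha$ is additive. More generally, $\inf_{\sigma,\tau}D_{\alpha,z}(\rho\|\sigma\ot\tau)$ is additive for all such $\alpha$ and all $z\ge1$.
\item[(Lemma~\ref{lma:cq})] If $\rho$ is classical on $A$ and $\rho'$ is arbitrary, then \eqref{eq:add} holds for all $\alpha\in[0,\infty)$, and its analog for $\Jt_\alpha$ holds for all $\alpha\in[\frac12,\infty]$.
\end{enumerate}
On the negative side:
\begin{enumerate}[leftmargin=24mm,labelsep=2mm]
\item[(Lemma~\ref{lma:petz})] For every $\alpha\in[0,\frac12)$, some state satisfies $J_\alpha(\rho^{\ot2})<2J_\alpha(\rho)$. If $\alpha>0$, then the gap can be arbitrarily large.
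\item[(Lemma~\ref{lma:code})] For every $\alpha\in(\frac12,\frac23)$, some mixture of two Bell states satisfies $\Jt_\alpha(\rho^{\ot n})<n\Jt_\alpha(\rho)$ for some $n$.
\item[(Lemma~\ref{lma:half})] Some state on $\C^{12}\ot\C^{12}$ satisfies $\Jt_{1/2}(\rho^{\ot7})<7\Jt_{1/2}(\rho)$.
\item[(Lemma~\ref{lma:small})] For every $\alpha\in(0,\frac12)$, $\Jt_\alpha$ fails to be additive even if $\rho'$ is a state of a single qubit $A'$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:K}
\leavevmode
\begin{enumerate}[leftmargin=24mm,labelsep=2mm]
\item[(Lemma~\ref{lma:K})] The measure $K_\alpha$ is additive if and only if $\alpha\le2$. If $\rho$ is classical on $A$ and $\rho'$ is arbitrary, then $K_\alpha(\rho\ot\rho')=K_\alpha(\rho)+K_\alpha(\rho')$ for all $\alpha\in(0,\infty)$.
\end{enumerate}
\end{Theorem}

By Proposition~\ref{prop:JK}(ii), taking $\rho$ and $\rho'$ diagonal recovers the additivity of $J_\alpha(X;Y)$ for $\alpha\in[0,\infty]$ and that of $K_\alpha(X;Y)$ for $\alpha\in(0,\infty)$.

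\section{Proofs}\label{sec:proofs}

We begin by describing the minimizers for $\alpha>1$. For these orders, the first lemma extends \cite[Lemmas~16 and~20]{LP} to quantum states.

\begin{Lemma}\label{lma:fixed}
Let $\alpha\in(1,\infty)$ and $z\ge1$, and let the marginals $\rho_A$ and $\rho_B$ be invertible. For invertible states $\sigma$ and $\tau$, put
\begin{align}
M\triangleq(\sigma\ot\tau)^{s/2}\,W\,(\sigma\ot\tau)^{s/2},\qquad\mu\triangleq\frac{M^z}{\tr M^z},
\end{align}
with $s$ and $W$ as in \eqref{eq:sW}. The mapping $(\sigma,\tau)\mapsto D_{\alpha,z}(\rho\|\sigma\ot\tau)$ has exactly one minimizer. It is the only pair of invertible states for which
\begin{align}
\mu_A=\sigma\quad\text{and}\quad\mu_B=\tau,\label{eq:fixed}
\end{align}
and it satisfies, for all states $\sigma_1$ and $\tau_1$,
\begin{align}
D_{\alpha,z}(\rho\|\sigma_1\ot\tau_1)\ge D_{\alpha,z}(\rho\|\sigma\ot\tau)+D(\sigma\|\sigma_1)+D(\tau\|\tau_1).\label{eq:pyth}
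\end{align}
\end{Lemma}

\begin{proof}
Let $p\triangleq-s>0$ and $Q(\sigma,\tau)\triangleq Q_{\alpha,z}(\rho\|\sigma\ot\tau)$. This is finite only if $\sigma$ and $\tau$ are invertible. The operator $W$ has the same support as $\rho$, so $W_A\triangleq\tr_BW$ is invertible. Since $\tr M\ge\tr W_A\sigma^{-p}$, the function $Q$ tends to infinity, uniformly in $\tau$, as the least eigenvalue of $\sigma$ tends to zero. The same holds with $\sigma$ and $\tau$ exchanged. Hence a minimizer exists.

We next show that every minimizer satisfies \eqref{eq:fixed}. For a Hermitian $H$ and small real $t$, let $P_t\triangleq\sigma^{-p/2}(I+tH)\sigma^{-p/2}$ and $\sigma_t\triangleq P_t^{-1/p}/\tr P_t^{-1/p}$. Then
\begin{align}
Q(\sigma_t,\tau)=\bigl(\tr P_t^{-1/p}\bigr)^{pz}\,\tr\bigl(M+tM^{1/2}(H\ot I)M^{1/2}\bigr)^z.
\end{align}
The derivative at $t=0$ is $z\,Q(\sigma,\tau)\tr[(\mu_A-\sigma)H]$. It vanishes for every $H$, so $\mu_A=\sigma$. Likewise, $\mu_B=\tau$.

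Conversely, assume \eqref{eq:fixed}. It suffices to prove \eqref{eq:pyth} for invertible $\sigma_1$ and $\tau_1$. Let
\begin{align}
E_A\triangleq\sigma^{p/2}\sigma_1^{-p}\sigma^{p/2},\qquad E_B\triangleq\tau^{p/2}\tau_1^{-p}\tau^{p/2},\qquad E\triangleq E_A\ot E_B,
\end{align}
so that $Q(\sigma_1,\tau_1)=\tr(M^{1/2}EM^{1/2})^z$. Then
\begin{align}
\frac1z\log\frac{Q(\sigma_1,\tau_1)}{Q(\sigma,\tau)}&\ge\log\tr\mu E\label{eq:p1}\\
&\ge\tr\mu\log E\label{eq:p2}\\
&=\tr\sigma\log E_A+\tr\tau\log E_B\label{eq:p3}\\
&\ge p\,D(\sigma\|\sigma_1)+p\,D(\tau\|\tau_1),\label{eq:p4}
\end{align}
where \eqref{eq:p1} is H\"older's inequality $\tr M^zE\le\norm{M^{1/2}EM^{1/2}}_z\norm M_z^{z-1}$; \eqref{eq:p2} is Jensen's inequality in an eigenbasis of $E$; \eqref{eq:p3} follows from \eqref{eq:fixed}; and \eqref{eq:p4} follows from \eqref{eq:HP} with $(X,Y)=(\sigma,\sigma_1^{-1})$ and $(X,Y)=(\tau,\tau_1^{-1})$. Because $pz=\alpha-1$, this is \eqref{eq:pyth}. The relative entropy of distinct states is positive, so \eqref{eq:pyth} shows that $(\sigma,\tau)$ is the unique minimizer.
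\end{proof}

\begin{Lemma}\label{lma:big}
For all $\alpha\in(1,\infty)$ and $z\ge1$, the measure $\inf_{\sigma,\tau}D_{\alpha,z}(\rho\|\sigma\ot\tau)$ is additive. In particular, so is $J_\alpha$.
\end{Lemma}

\begin{proof}
We first check that the infimum is unchanged when $A$ is replaced by $\supp\rho_A$. Let $\Pi$ project onto this subspace, let $p\triangleq-s$, and let $\sigma$ be a state whose support contains $\supp\rho_A$. The divergence depends on $\sigma$ only through $P\triangleq\Pi\sigma^{-p}\Pi$. For every unit eigenvector $\ket e\in\supp\rho_A$ of $P$, Jensen's inequality gives
\begin{align}
\bra eP^{-1/p}\ket e=\bra e\sigma^{-p}\ket e^{-1/p}\le\bra e\sigma\ket e.
\end{align}
Hence $c\triangleq\tr P^{-1/p}\le1$. Replacing $\sigma$ by the state $P^{-1/p}/c$, which lives on $\supp\rho_A$, multiplies $Q_{\alpha,z}$ by $c^{\alpha-1}\le1$. This proves the claim.

The same argument applies to $B$, to $\rho'$, and to $\rho\ot\rho'$. We may therefore assume that all four marginals are invertible. By Lemma~\ref{lma:fixed}, the minimizers $(\sigma,\tau)$ for $\rho$ and $(\sigma',\tau')$ for $\rho'$ satisfy \eqref{eq:fixed}. Then $(\sigma\ot\sigma',\tau\ot\tau')$ satisfies \eqref{eq:fixed} for $\rho\ot\rho'$. By Lemma~\ref{lma:fixed} again, it is the minimizer for $\rho\ot\rho'$.
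\end{proof}

\begin{Lemma}\label{lma:cq}
If $\rho$ is classical on $A$ and $\rho'$ is arbitrary, then \eqref{eq:add} holds for all $\alpha\in[0,\infty)$, and its analog for $\Jt_\alpha$ holds for all $\alpha\in[\frac12,\infty]$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:burri} and Lemma~\ref{lma:big}, we may assume that $\alpha<1$. In both cases we then have $z\in[\frac12,1]$ and $s\in(0,1]$. Let $q\triangleq1/(1-s)\in(1,\infty]$, and let
\begin{align}
M(\sigma,\tau)\triangleq W^{1/2}(\sigma^s\ot\tau^s)W^{1/2},\qquad N(\rho)\triangleq\max_{\sigma,\tau}\norm{M(\sigma,\tau)}_z.
\end{align}
The measure equals $-\frac1s\log N(\rho)$, so we must show that $N(\rho\ot\rho')\le N(\rho)N(\rho')$.

For an invertible state $\omega$ of $AB$, define the positive semidefinite operator
\begin{align}
R_\rho(\sigma,\omega)\triangleq\tr_A\bigl[(\sigma^{s/2}\ot I)\,W^{1/2}\omega^{1-1/z}W^{1/2}\,(\sigma^{s/2}\ot I)\bigr].
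\end{align}
For every $\sigma$,
\begin{align}
\max_\tau\norm{M(\sigma,\tau)}_z&=\max_\tau\inf_\omega\tr\tau^sR_\rho(\sigma,\omega)\label{eq:c1}\\
&=\inf_\omega\max_\tau\tr\tau^sR_\rho(\sigma,\omega)\label{eq:c2}\\
&=\inf_\omega\norm{R_\rho(\sigma,\omega)}_q.\label{eq:c3}
\end{align}
Here \eqref{eq:c1} is the reverse H\"older formula $\norm M_z=\inf_\omega\tr M\omega^{1-1/z}$, whose infimum is approached by $\omega\propto M^z+\epsilon I$. Equality \eqref{eq:c2} follows from Sion's minimax theorem \cite{Sion}, because $u\mapsto u^s$ is operator concave, $u\mapsto u^{1-1/z}$ is operator convex, and $\tau$ ranges over a compact convex set. Equality \eqref{eq:c3} is H\"older duality. If $\rho$ is classical on $A$ and $\sigma$ is diagonal, then $M(\sigma,\tau)$ is block diagonal in $x$. In that case, \eqref{eq:c1}--\eqref{eq:c3} remain true with $\omega$ restricted to block-diagonal states.

Dephasing $A$ leaves $\rho\ot\rho'$ unchanged. By Proposition~\ref{prop:facts}(i), there is thus an optimal pair for $\rho\ot\rho'$ whose first member has the form $\Sigma=\sum_xP(x)\proj x\ot\sigma_x'$, with a PMF $P$ and states $\sigma_x'$. Let $\sigma\triangleq\sum_xP(x)\proj x$, and fix $\epsilon>0$. By \eqref{eq:c3}, there are invertible states $\omega=\sum_x\proj x\ot\omega_x$ of $AB$ and $\omega_x'$ of $A'B'$ with
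\begin{align}
\norm{R_\rho(\sigma,\omega)}_q\le N(\rho)+\epsilon,\qquad\norm{R_{\rho'}(\sigma_x',\omega_x')}_q\le N(\rho')+\epsilon\quad\forall\,x.
\end{align}
Write $W=\sum_x\proj x\ot W_x$ and $R_x\triangleq P(x)^s\,W_x^{1/2}\omega_x^{1-1/z}W_x^{1/2}$, so that $\sum_xR_x=R_\rho(\sigma,\omega)$. The operator $\Omega\triangleq\sum_x\proj x\ot\omega_x\ot\omega_x'$ is an invertible state, and
\begin{align}
R_{\rho\ot\rho'}(\Sigma,\Omega)=\sum_xR_x\ot R_{\rho'}(\sigma_x',\omega_x').
\end{align}
Now \eqref{eq:c3} and Proposition~\ref{prop:king} give $N(\rho\ot\rho')\le(N(\rho)+\epsilon)(N(\rho')+\epsilon)$. Letting $\epsilon$ tend to zero completes the proof.
\end{proof}

We turn to the counterexamples. Scaling $\rho$ by a constant changes $Q_{\alpha,z}(\rho\|\cdot)^n$ and $Q_{\alpha,z}(\rho^{\ot n}\|\cdot)$ by the same factor, so we need not normalize $\rho$ when comparing them.

\begin{Lemma}\label{lma:petz}
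For every $\alpha\in[0,\frac12)$, some state satisfies $J_\alpha(\rho^{\ot2})<2J_\alpha(\rho)$. If $\alpha>0$, then the gap can be arbitrarily large.
\end{Lemma}

\begin{proof}
Let $A=B=\C^d$, and let $\Phi$ be the projection onto $d^{-1/2}\sum_a\ket{a,a}$. For two copies, we use the pure states $\Phi_{AA'}$ and $\Phi_{BB'}$. If $W=\rho^\alpha$ has real entries, then
\begin{align}
Q_{\alpha,1}(\rho^{\ot2}\|\Phi_{AA'}\ot\Phi_{BB'})=d^{-2}\tr W^2.\label{eq:two}
\end{align}

For $\alpha=0$, let $d=3$, and let $\rho=W$ be the projection onto the antisymmetric subspace \cite{WH}. Then $\tr W(\sigma\ot\tau)=\frac12(1-\tr\sigma\tau)\le\frac12$, whereas \eqref{eq:two} equals $\frac13>\frac14$.

Now let $\alpha\in(0,\frac12)$. Fix $\theta\in(\alpha,\frac12)$ and a positive integer $\ell$, and choose $d$ with $d^{1-2\theta}\ge\ell$. With the matrices of Proposition~\ref{prop:signs}, define
\begin{align}
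\ket{g_i}\triangleq\sum_{a,b}G_i(a,b)\ket{a,b},\qquad W\triangleq\sum_{i=1}^\ell\proj{g_i},\qquad\rho\triangleq W^{1/\alpha}.
\end{align}
Since $\langle g_i|g_i\rangle=d$, the value in \eqref{eq:two} is at least $\ell$.

We next bound the value for one copy. The case $j=k=1$ of \eqref{eq:signs} gives $\norm{G_i}_\infty^2\le3C$. For projections $\Pi$ and $\Pi'$ of ranks $j\le k$, we have $\tr W(\Pi\ot\Pi')=\sum_i\norm{\Pi G_i\Pi'^{\mathsf T}}_2^2$. This sum is at most $3C\ell j$, and it also obeys \eqref{eq:signs}. Hence
\begin{align}
\tr W(\Pi\ot\Pi')&\le C\,\frac{\ell jk}d+3C\min\{k,\ell j\}\\
&\le4C\ell^\theta(jk)^{1-\theta},\label{eq:flat}
\end{align}
where \eqref{eq:flat} holds because $\ell(jk)^\theta\le\ell d^{2\theta}\le d$ and because $\min\{k,\ell j\}\le k^{1-\theta}(\ell j)^\theta\le\ell^\theta(jk)^{1-\theta}$. The same reasoning gives \eqref{eq:flat} for $j>k$.

Let $a_1\ge\dots\ge a_d$ be the eigenvalues of $\sigma^{1-\alpha}$, and let $a_{d+1}\triangleq0$. Then $\sigma^{1-\alpha}=\sum_j(a_j-a_{j+1})\Pi_j$ with projections $\Pi_j$ of rank $j$. Since $a_j\le j^{\alpha-1}$,
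\begin{align}
\sum_{j=1}^d(a_j-a_{j+1})\,j^{1-\theta}=\sum_{j=1}^da_j\bigl(j^{1-\theta}-(j-1)^{1-\theta}\bigr)\le\sum_{j=1}^\infty j^{\alpha-1-\theta}\triangleq C_1<\infty.
\end{align}
Expanding $\tau^{1-\alpha}$ in the same way and using \eqref{eq:flat}, we obtain $Q_{\alpha,1}(\rho\|\sigma\ot\tau)\le4CC_1^2\ell^\theta$ for all $\sigma$ and $\tau$. Thus, after normalizing $\rho$,
\begin{align}
(1-\alpha)\bigl[2J_\alpha(\rho)-J_\alpha(\rho^{\ot2})\bigr]\ge(1-2\theta)\log\ell-2\log(4CC_1^2),
\end{align}
which tends to infinity with $\ell$.
\end{proof}

\begin{Lemma}\label{lma:code}
Let $\alpha\in(\frac12,\frac23)$, and let $\Phi^\pm$ be the projections onto $(\ket{0,0}\pm\ket{1,1})/\sqrt2$. If $n$ is a sufficiently large power of two, then the state
\begin{align}
\rho\triangleq\Bigl(1-\frac1n\Bigr)\Phi^++\frac1n\,\Phi^-
\end{align}
satisfies $\Jt_\alpha(\rho^{\ot n})<n\Jt_\alpha(\rho)$.
\end{Lemma}

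\begin{proof}
Here $s=\frac{1-\alpha}\alpha\in(\frac12,1)$. Let $c\triangleq2-2^{2-2s}\in(0,1)$ and $\kappa\triangleq\alpha c/2$.

We begin with one copy. Fix $\sigma$ and $\tau$, and let $w\in[0,\frac12]$ be the larger of their least eigenvalues. By convexity, $(1-u)^{2s}+u^{2s}\le1-cu$ for $u\in[0,\frac12]$. The Cauchy--Schwarz inequality therefore gives
\begin{align}
\tr\Phi^\pm(\sigma^s\ot\tau^s)\le\tfrac12\norm{\sigma^s}_2\norm{\tau^s}_2\le\tfrac12\sqrt{1-cw}\triangleq a,\label{eq:a}
\end{align}
and $a\ge\frac14$. Let $\lambda_1$ and $\lambda_2$ be the eigenvalues of $\rho^{1/2}(\sigma^s\ot\tau^s)\rho^{1/2}$ on the two-dimensional support of $\rho$. By \eqref{eq:a}, both are at most $a$. The two largest eigenvalues of $\sigma^s\ot\tau^s$ are at most $1$ and $w^s$, respectively. By interlacing, the compression of $\sigma^s\ot\tau^s$ to $\supp\rho$ has determinant at most $w^s$, so $\lambda_1\lambda_2\le w^s/n$. Consequently,
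\begin{align}
2^\alpha\,\Qt_\alpha(\rho\|\sigma\ot\tau)&\le(2a)^\alpha+(2\lambda_1\lambda_2/a)^\alpha\label{eq:b1}\\
&\le1-\kappa w+(8\kappa^{-s}/n)^\alpha(\kappa w)^{1-\alpha}\label{eq:b2}\\
&\le1+8\kappa^{-s}/n,\label{eq:b3}
\end{align}
where \eqref{eq:b1} holds because $(a^\alpha-\lambda_1^\alpha)(a^\alpha-\lambda_2^\alpha)\ge0$; \eqref{eq:b2} holds because $(1-cw)^{\alpha/2}\le1-\kappa w$, $a\ge\frac14$, and $s\alpha=1-\alpha$; and \eqref{eq:b3} holds because $u^\alpha v^{1-\alpha}\le u+v$ for $u,v\ge0$.

For $n$ copies, we have
\begin{align}
\rho^{\ot n}=2^{-n}\sum_{x,y\in\{0,1\}^n}\Bigl(1-\frac2n\Bigr)^{d_{\mathrm H}(x,y)}\ket{x,x}\bra{y,y},
\end{align}
where $d_{\mathrm H}$ is the Hamming distance. The Hadamard code $\mathcal C\subseteq\{0,1\}^n$ consists of $n$ words at pairwise distance $n/2$. Let $\Sigma\triangleq\frac1n\sum_{x\in\mathcal C}\proj x$ and $\pi\triangleq\Sigma\ot\Sigma$. On the span of $\{\ket{x,x}:x\in\mathcal C\}$, the operator $\pi^{s/2}\rho^{\ot n}\pi^{s/2}$ is $2^{-n}n^{-2s}$ times a matrix with unit diagonal whose off-diagonal entries all equal $(1-2/n)^{n/2}\in[0,\frac12]$. All $n$ eigenvalues of that matrix are at least $\frac12$. Hence
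\begin{align}
\Qt_\alpha(\rho^{\ot n}\|\pi)\ge n\,\bigl(2^{-n-1}n^{-2s}\bigr)^\alpha=2^{-\alpha(n+1)}\,n^{2\alpha-1}.\label{eq:b4}
\end{align}
Combining \eqref{eq:b3} and \eqref{eq:b4},
\begin{align}
(1-\alpha)\bigl[n\Jt_\alpha(\rho)-\Jt_\alpha(\rho^{\ot n})\bigr]\ge(2\alpha-1)\log n-\alpha-8\kappa^{-s}\log e,\label{eq:b5}
\end{align}
which is positive for large $n$.
\end{proof}

The gain in \eqref{eq:b5} disappears at $\alpha=\frac12$, so this order needs another construction. We write $F(\rho,\pi)\triangleq\tr(\rho^{1/2}\pi\rho^{1/2})^{1/2}$ for the fidelity of positive semidefinite operators. It is continuous, homogeneous of degree $\frac12$ in each argument, multiplicative under tensor products, and additive over a common block decomposition. We first find a violation under the constraint that $\sigma$ and $\tau$ be diagonal. We then enlarge the state so that the optimal pair nearly obeys this constraint.

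Let $\zeta\triangleq e^{2\pi\mathrm i/3}$ and $Z\triangleq\diag(1,\zeta,\zeta^2)$, and define
\begin{align}
\ket\chi\triangleq\sum_{j\in\Z_3}\ket{j,j+1},\qquad\rho_0\triangleq\sum_{j\in\Z_3}\proj{j,j}+\frac3{16}\proj\chi,\qquad H\triangleq\frac{Z^{\ot7}+(Z^*)^{\ot7}}2.
\end{align}

\begin{Lemma}\label{lma:core}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For all diagonal states $\sigma$ and $\tau$ on $\C^3$, $F(\rho_0,\sigma\ot\tau)\le\frac54$, with equality if and only if $\sigma=\tau=I/3$.
\item There exists $t\in(0,1)$ such that
\begin{align}
F\bigl(\rho_0^{\ot7},\,3^{-7}(I+tH)\ot3^{-7}(I-tH)\bigr)>(5/4)^7.\label{eq:seven}
\end{align}
\end{enumerate}
\end{Lemma}

\begin{proof}
If the vectors $\ket{v_i}$ have disjoint supports in the standard basis and $\pi$ is diagonal, then the vectors $\pi^{1/2}\ket{v_i}$ are orthogonal, so
\begin{align}
F\Bigl(\sum_i\proj{v_i},\pi\Bigr)=\sum_i\bra{v_i}\pi\ket{v_i}^{1/2}.\label{eq:disjoint}
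\end{align}

For Part~(i), let $u$ and $v$ be the diagonals of $\sigma$ and $\tau$, and let $x_j\triangleq u_j-\frac13$ and $y_j\triangleq v_j-u_j$. Both $x$ and $y$ sum to zero. Therefore $\sum_jx_jx_{j+1}=-\frac12\norm x_2^2$, and
\begin{align}
3\sum_ju_jv_{j+1}=1+3\sum_jx_j(x_{j+1}+y_{j+1})\le1-\tfrac32\norm x_2^2+3\norm x_2\norm y_2.\label{eq:k1}
\end{align}
Moreover,
\begin{align}
\norm y_2^2\le\tfrac12\norm y_1^2\le2\sum_j\bigl(\sqrt{u_j}-\sqrt{v_j}\bigr)^2=4\Bigl(1-\sum_j\sqrt{u_jv_j}\Bigr),\label{eq:k2}
\end{align}
where the first inequality holds because $\norm y_\infty\le\frac12\norm y_1$, and the second follows from the Cauchy--Schwarz inequality. Using \eqref{eq:disjoint}--\eqref{eq:k2} and $\sqrt{1+r}\le1+r/2$, we obtain
\begin{align}
F(\rho_0,\sigma\ot\tau)&=\sum_j\sqrt{u_jv_j}+\frac14\Bigl(3\sum_ju_jv_{j+1}\Bigr)^{1/2}\\
&\le\tfrac54-\tfrac14\norm y_2^2-\tfrac3{16}\norm x_2^2+\tfrac38\norm x_2\norm y_2\\
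&=\tfrac54-\tfrac3{16}\bigl(\norm x_2-\norm y_2\bigr)^2-\tfrac1{16}\norm y_2^2.
\end{align}
The value $\frac54$ is thus attained if and only if $x=y=0$.

For Part~(ii), note that $H$ is diagonal with entries $h(\mathbf j)=\cos(2\pi(j_1+\dots+j_7)/3)$, $\mathbf j\in\Z_3^7$. Expand $\rho_0^{\ot7}$ into rank-one terms. A term is specified by the set $S\subseteq\{1,\dots,7\}$ of positions that carry $\chi$ and by the symbols $(j_i)_{i\notin S}$. The corresponding vectors have disjoint supports, so \eqref{eq:disjoint} applies. The terms with $S=\emptyset$ contribute
\begin{align}
3^{-7}\sum_{\mathbf j}\sqrt{1-t^2h(\mathbf j)^2}=1-\frac{t^2}4+O(t^4).
\end{align}
Now let $|S|=k\ge1$, and let $\mathbf 1_S$ be the indicator vector of $S$. As $(j_i)_{i\in S}$ varies, the sum $j_1+\dots+j_7$ takes each value in $\Z_3$ equally often, so
\begin{align}
\sum_{(j_i)_{i\in S}}\bigl(1+th(\mathbf j)\bigr)\bigl(1-th(\mathbf j+\mathbf 1_S)\bigr)=3^k\Bigl(1-\frac{t^2}2\cos\frac{2\pi k}3\Bigr).
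\end{align}
The $3^{7-k}$ terms that belong to $S$ therefore contribute
\begin{align}
3^{7-k}\Bigl[\Bigl(\frac3{16}\Bigr)^k3^{k-14}\Bigl(1-\frac{t^2}2\cos\frac{2\pi k}3\Bigr)\Bigr]^{1/2}=4^{-k}\Bigl(1-\frac{t^2}4\operatorname{Re}\zeta^k\Bigr)+O(t^4).
\end{align}
Summing over $S$, we find that the left-hand side of \eqref{eq:seven} equals
\begin{align}
\Bigl(\frac54\Bigr)^7-\frac{t^2}4\operatorname{Re}\Bigl(1+\frac\zeta4\Bigr)^7+O(t^4).
\end{align}
Since $1+\zeta/4=(7+\mathrm i\sqrt3)/8$ and $\operatorname{Re}(7+\mathrm i\sqrt3)^7=-128576$, every sufficiently small $t>0$ satisfies \eqref{eq:seven}.
\end{proof}

\begin{Lemma}\label{lma:half}
Some state on $\C^{12}\ot\C^{12}$ satisfies $\Jt_{1/2}(\rho^{\ot7})<7\Jt_{1/2}(\rho)$.
\end{Lemma}

\begin{proof}
For $a=(a_1,a_2)\in\Z_3^2$, let $a_0\triangleq0$ and $\ket{w_a}\triangleq\frac13\sum_{j=0}^2\zeta^{a_j}\ket j$. For every $3\times3$ matrix $X$,
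\begin{align}
\bra{w_a}X\ket{w_a}=\frac19\tr X+\frac19\sum_{j\ne k}X_{jk}\,\zeta^{a_k-a_j}.\label{eq:w}
\end{align}
The six characters $a\mapsto\zeta^{a_k-a_j}$ are distinct and nontrivial. Hence the nine numbers \eqref{eq:w} sum to $\tr X$, and they are all equal if and only if $X$ is diagonal. They all vanish for $X=Z$ and $X=Z^*$.

Let $A=B=\C^3\oplus\C^9$. We call the first summand the \emph{core}, and we equip the second with an orthonormal basis of \emph{flags} $\ket{f_a}$, $a\in\Z_3^2$. For $\delta>0$, let
\begin{align}
\rho\triangleq\delta^2\rho_0+\sum_a\bigl(\proj{w_a,f_a}+\proj{f_a,w_a}\bigr)+\frac1{36}\sum_{a,b}\proj{f_a,f_b}.
\end{align}

We first locate an optimal pair for one copy. Split each of $A$ and $B$ into ten blocks, namely the core and the nine flags. The pinching onto these blocks, on either side, leaves $\rho$ unchanged. By Proposition~\ref{prop:facts}(i), $F(\rho,\sigma\ot\tau)$ thus has a maximizer of the form
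\begin{align}
\sigma=\sigma_0+\sum_ap_a\proj{f_a},\qquad\tau=\tau_0+\sum_aq_a\proj{f_a},\label{eq:form}
\end{align}
with $\sigma_0$ and $\tau_0$ supported on the core. For any pair of this form, define $\mathbf u\in\mathbb R^{18}$ by listing first the nine numbers $\bra{w_a}\sigma_0\ket{w_a}^{1/2}$ and then the nine numbers $p_a^{1/2}$. Define $\mathbf v$ from $\tau$ in the same way. Both are nonnegative unit vectors, and summing over the blocks gives
\begin{align}
F(\rho,\sigma\ot\tau)=\delta\,F(\rho_0,\sigma_0\ot\tau_0)+\mathbf u^{\mathsf T}\mathsf G\,\mathbf v,\qquad\mathsf G\triangleq\begin{pmatrix}0&I\\I&\frac16\mathbf 1\mathbf 1^{\mathsf T}\end{pmatrix},\label{eq:split}
\end{align}
where $\mathbf 1\in\mathbb R^9$ is the all-ones vector. The eigenvalues of $\mathsf G$ are $2$, $-\frac12$, and $\pm1$. The eigenvalue $2$ is simple, with eigenvector $(\mathbf 1,2\cdot\mathbf 1)/\sqrt{45}$. Thus $\mathbf u^{\mathsf T}\mathsf G\mathbf v\le2$. By \eqref{eq:w}, equality holds if and only if $\sigma_0$ and $\tau_0$ are diagonal of trace $\frac15$ and $p_a=q_a=\frac4{45}$ for all $a$.

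Fix a maximizer \eqref{eq:form} for each $\delta$. The choice $\sigma_0=\tau_0=I/15$, $p_a=q_a=\frac4{45}$ gives the value $\delta/4+2$ in \eqref{eq:split}. The maximizer therefore satisfies
\begin{align}
F(\rho_0,\sigma_0\ot\tau_0)\ge\tfrac14\quad\text{and}\quad\mathbf u^{\mathsf T}\mathsf G\,\mathbf v\ge2-O(\delta).
\end{align}
Consider a limit point of $(\sigma_0,\tau_0)$ as $\delta$ tends to zero. By the second inequality, it consists of two diagonal matrices of trace $\frac15$. By the first inequality and Lemma~\ref{lma:core}(i), both equal $I/15$. Compactness now gives
\begin{align}
\lim_{\delta\downarrow0}\sigma_0=\lim_{\delta\downarrow0}\tau_0=I/15.\label{eq:limit}
\end{align}

We next improve on the seventh tensor power of the maximizer. Fix $t$ as in Lemma~\ref{lma:core}(ii), and let
\begin{align}
\Sigma\triangleq\sigma^{\ot7}+15^{-7}tH,\qquad T\triangleq\tau^{\ot7}-15^{-7}tH,
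\end{align}
where $H$ acts on the block $(\C^3)^{\ot7}$ and is zero elsewhere. Because $\tr H=0$ and $\norm{tH}_\infty<1$, it follows from \eqref{eq:limit} that $\Sigma$ and $T$ are states when $\delta$ is small.

The operators $\rho^{\ot7}$, $(\sigma\ot\tau)^{\ot7}$, and $\Sigma\ot T$ are block diagonal, a block being specified by a choice of the core or of a flag in each of the fourteen factors. We claim that a block containing a flag contributes equally to $F(\rho^{\ot7},\Sigma\ot T)$ and to $F(\rho^{\ot7},(\sigma\ot\tau)^{\ot7})$. This is clear if there are flags on both sides. Suppose that all factors on the $A$-side are cores and that the $i$-th factor on the $B$-side is the flag $f_a$. On this block, $T$ agrees with $\tau^{\ot7}$, and $(\rho^{\ot7})^{1/2}$ has a tensor factor proportional to $\proj{w_a}$ on the $i$-th copy of $A$. Since $\bra{w_a}Z\ket{w_a}=\bra{w_a}Z^*\ket{w_a}=0$, the term containing $H$ vanishes when it is multiplied by $(\rho^{\ot7})^{1/2}$ from both sides. The case with $A$ and $B$ exchanged is the same, and the claim follows.

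Only the block without flags remains, so
\begin{align}
&\delta^{-7}\bigl[F(\rho^{\ot7},\Sigma\ot T)-F(\rho,\sigma\ot\tau)^7\bigr]\nonumber\\
&\qquad=F\bigl(\rho_0^{\ot7},(\sigma_0^{\ot7}+15^{-7}tH)\ot(\tau_0^{\ot7}-15^{-7}tH)\bigr)-F(\rho_0,\sigma_0\ot\tau_0)^7.
\end{align}
By \eqref{eq:limit}, as $\delta$ tends to zero, this tends to $5^{-7}$ times the difference between the two sides of \eqref{eq:seven}, which is positive. For small $\delta$, the state $\rho/\tr\rho$ therefore has the required property.
\end{proof}

Below order $\frac12$, the sandwiched divergence violates the data-processing inequality, and an uncorrelated qubit already destroys additivity.

\begin{Lemma}\label{lma:small}
Let $\alpha\in(0,\frac12)$. Let $\rho$ be the normalized projection onto the symmetric subspace of two qubits, and let $\rho'\triangleq\diag(1-\delta,\delta)$ on a qubit $A'$, with $B'$ one-dimensional. For all sufficiently small $\delta>0$, $\Jt_\alpha(\rho\ot\rho')<\Jt_\alpha(\rho)+\Jt_\alpha(\rho')$.
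\end{Lemma}

\begin{proof}
Let $M_0$ and $M_1$ be positive semidefinite with $\rank(M_0+M_1)>\rank M_0=k$. Then there is a constant $c>0$ such that
\begin{align}
\tr(aM_0+bM_1)^\alpha\ge a^\alpha\tr M_0^\alpha+c\,b^\alpha\quad\text{whenever }0<b\le a.\label{eq:rank}
\end{align}
Indeed, by Weyl's monotonicity theorem, the $k$ largest eigenvalues of $aM_0+bM_1$ are at least those of $aM_0$, and the $(k+1)$-st is at least that of $b(M_0+M_1)$.

Let $(\sigma,\tau)$ maximize $\Qt_\alpha(\rho\|\sigma\ot\tau)$, and call the maximum $Q^*$. We first show that $\sigma$ and $\tau$ are invertible. Suppose that $\sigma$ is pure, and let
\begin{align}
M_0=\rho^{1/2}(\sigma\ot\tau^s)\rho^{1/2},\qquad M_1=\rho^{1/2}\bigl((I-\sigma)\ot\tau^s\bigr)\rho^{1/2}.
\end{align}
Then $\rank M_0\le\rank\tau$. The kernel of $\rho$ is spanned by one entangled vector, so $M_0+M_1$ has rank two if $\tau$ is pure and rank three otherwise. By \eqref{eq:rank}, replacing $\sigma$ by $(1-\epsilon)\sigma+\epsilon(I-\sigma)$ gives a value of at least $(1-\epsilon)^{1-\alpha}Q^*+c\,\epsilon^{1-\alpha}$. This exceeds $Q^*$ for small $\epsilon$, a contradiction. Hence $\sigma$ is invertible, and by symmetry so is $\tau$.

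Let $\pi\triangleq\sigma\ot\tau$, let $U\triangleq\diag(1,-1)$ act on $A$, and define the isometry $V\triangleq\sqrt{1-\delta}\,I\ot\ket0+\sqrt\delta\,U\ot\ket1$ from $A$ to $AA'$. For $\delta\le\frac12$,
\begin{align}
\Qt_\alpha(\rho\ot\rho'\|V\sigma V^*\ot\tau)&=\tr\Bigl(\pi^{s/2}\bigl[(1-\delta)^2\rho+\delta^2U\rho U\bigr]\pi^{s/2}\Bigr)^\alpha\label{eq:s1}\\
&\ge(1-\delta)^{2\alpha}Q^*+c'\delta^{2\alpha},\label{eq:s2}
\end{align}
with $c'>0$ independent of $\delta$. Here \eqref{eq:s1} holds because the expression in square brackets is $V^*(\rho\ot\rho')V$, and \eqref{eq:s2} follows from \eqref{eq:rank} because $\pi$ is invertible, $\rho$ has rank three, and $\rho+U\rho U$ has rank four. Since $2\alpha<1$, the right-hand side of \eqref{eq:s2} exceeds $Q^*$ for small $\delta$. Thus $\Jt_\alpha(\rho\ot\rho')<\Jt_\alpha(\rho)$. The claim follows because $\Dt_\alpha$ is nonnegative on states, so $\Jt_\alpha(\rho')\ge0$.
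\end{proof}

\begin{Lemma}\label{lma:K}
The measure $K_\alpha$ is additive if and only if $\alpha\le2$. If $\rho$ is classical on $A$ and $\rho'$ is arbitrary, then $K_\alpha(\rho\ot\rho')=K_\alpha(\rho)+K_\alpha(\rho')$ for all $\alpha\in(0,\infty)$.
\end{Lemma}

\begin{proof}
The mapping $\rho\mapsto\rho^{(\alpha)}$ is a bijection on states that respects tensor products and preserves being classical on $A$. By Proposition~\ref{prop:JK}(i), $K_\alpha$ is therefore additive if and only if $J_{1/\alpha}$ is. By Proposition~\ref{prop:burri} and Lemmas~\ref{lma:big} and~\ref{lma:petz}, this is the case if and only if $1/\alpha\ge\frac12$. The second claim follows in the same way from Lemma~\ref{lma:cq}.
\end{proof}

\end{document}
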